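\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Derivation of the Minimax Exponents of Sparse Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee and Sen determined how fast the minimax risk of detecting a sparse regression vector approaches $0$ or $1$. We give a short proof of their characterization in all five of its regimes. Adding Gaussian noise reduces regression to the sequence model, and a prior with one signal per block turns the likelihood ratio into a product of i.i.d.\ factors. The rest is a calculation with one-dimensional Gaussian integrals. The argument also weakens the sample size conditions to $n\gg p$ (to $n\gg p\log p$ on the boundary) and covers the dense signal strengths that were left open.
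\end{abstract}

\section{Introduction}

A study with many covariates often begins by asking whether any of them affects the response. If the effects are few and weak, this may be decidable even though no single effect can be located. Two questions arise.
\begin{enumerate}
\item How strong must the effects be for the error of the best test to vanish?
\item How fast does this error tend to $0$ above that threshold, and to $1$ below it?
\end{enumerate}
We study the second question in the model
\[
\y=\X\beta+\varepsilon,\qquad \varepsilon\sim\N(0,I_n),
\]
where the observed $n\times p$ design $\X$ is independent of $\varepsilon$. The hypotheses are $H_0:\beta=0$ and $H_1:\beta\in\Xi(s,A)$, where
\[
\Xi(s,A)=\{\beta\in\mathbb{R}^p:\ |\mathrm{supp}(\beta)|=s,\ |\beta_j|\ge A\text{ for all }j\in\mathrm{supp}(\beta)\}.
\]

\subsection{Formulation}
A test is a measurable function $T(\y,\X)$ with values in $[0,1]$. The minimax risk is
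\[
\Risk(s,A)=\inf_T\Big\{\E_0T+\sup_{\beta\in\Xi(s,A)}\E_\beta(1-T)\Big\}.
\]
Unless stated otherwise, $s\sim p^{1-\alpha}$ with $\alpha\in(0,1)$ fixed. In the dense regime $\alpha\le\frac12$, the detection boundary lies at $nA^2\asymp p^{\alpha-1/2}$. In the sparse regime $\alpha>\frac12$, it lies at $nA^2=2\rho^*(\alpha)\log p$, where
\[
\rho^*(\alpha)=\begin{cases}\alpha-\frac12,&\frac12<\alpha<\frac34,\\ (1-\sqrt{1-\alpha})^2,&\alpha\ge\frac34.\end{cases}
\]
The \emph{below boundary problem} asks for the size of $1-\Risk(s,A)$, and the \emph{above boundary problem} for the size of $\Risk(s,A)$.

\subsection{Background}
The detection boundary is due to Ingster and to Donoho and Jin for normal means \cite{IS,DJ}, and was extended to regression in \cite{ACP,ITV}. Mukherjee and Sen \cite{MS} posed the second question in the minimax setting and answered it in five regimes, their Theorems 2.1--2.5. To our knowledge, theirs is the only proof available. It places the uniform prior on all supports of size $s$ and carries the design through each calculation. This leads to moments of overlapping supports, to moderate deviation theorems, and to different perturbation estimates in each regime.

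\subsection{Our Contributions}
We prove all five theorems, under weaker hypotheses, in three steps.
\begin{itemize}
\item[(i)] \textbf{The design is removed once.} The regression risk lies, up to $2e^{-p}$, between the risks of two sequence models whose signal strengths differ by a factor $1+O(\sqrt{p/n})$.
\item[(ii)] \textbf{One product prior gives every lower bound.} We cut the coordinates into $s$ blocks and put one signal in each. This prior has exactly $s$ signals, and its likelihood ratio has i.i.d.\ factors.
\item[(iii)] \textbf{One test is optimal everywhere below the boundary.} It rejects with a probability that is linear, after clipping, in the number of large coordinates. Its analysis needs only the mean and variance of that number.
\end{itemize}
Apart from textbook inequalities, the only result we quote is a bound on the singular values of a sub-Gaussian matrix. Orthogonal designs do not need it.

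\subsection{Connections to Literature}
The ingredients have earlier sources.
\begin{itemize}
\item[(i)] \textbf{Comparison of experiments.} Hansen and Torgersen \cite{HT} showed that Gaussian linear experiments are ordered by their information matrices. Lemma \ref{lem:design} is a direct instance of this principle.
\item[(ii)] \textbf{Block priors.} The independent blocks prior is a standard device in sparse estimation \cite{J}. It is used with random signs in \cite{GGWM}, and for multiple testing in \cite{ACR}.
\item[(iii)] \textbf{Chernoff exponents.} Lower bounds by tilting go back to \cite{C,SGB}. Ligo, Moustakides and Veeravalli \cite{LMV} used tilting and Jensen's inequality to find the exponent $\frac18$ for i.i.d.\ sparse mixtures. Our proof of Theorem \ref{thm:3}(i) adapts their argument to a fixed number of signals.
\item[(iv)] \textbf{Truncation.} The truncated second moment method is Ingster's; see \cite{IS}. Goswami and Mukherjee \cite{GM} recently developed it into general risk bounds for submatrix detection. Lemma \ref{lem:trunc} is a bound of this type, made explicit by independence.
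\end{itemize}

\subsection{Notations and Assumptions}
Limits are taken as $p\to\infty$, with $n=n(p)$. We assume one of the following.
\begin{itemize}
\item[(A)] The rows of $\X$ are i.i.d., centered, isotropic and sub-Gaussian with norm at most a constant $K$, and $n\gg p$.
\item[(B)] $\X^T\X=nI_p$, and $n\ge p$.
\end{itemize}
The variable $Z$ is standard normal, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. For $x>0$ we use the standard bounds
\begin{equation}\label{eq:mills}
\frac{\phi(x)}{1+x}\le\bar\Phi(x)\le\min\Big\{\frac{\phi(x)}{x},\ \frac12e^{-x^2/2}\Big\}.
\end{equation}

In the \emph{sequence model} one observes $\z\sim\N(\theta,I_p)$ and tests $\theta=0$ against $\theta\in\Xi(s,a)$. Its minimax risk is denoted by $R(a)$. We put
\[
m=\lfloor p/s\rfloor,\qquad \ell(x)=e^{-a^2/2}\cosh(ax),\qquad q_0=\P(|Z|>t),\qquad q_1=\P(|Z+a|>t),
\]
where the threshold $t$ will be specified each time. The function $\ell$ is the likelihood ratio of $\frac12\N(a,1)+\frac12\N(-a,1)$ to $\N(0,1)$. In particular,
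\begin{equation}\label{eq:ell}
\E[\ell(Z)f(Z)]=\E f(Z+a)\ \text{ for even }f,\qquad \Var\,\ell(Z)=\cosh(a^2)-1.
\end{equation}

\subsection{Tests}
All our sequence model tests are symmetric functions of $|z_1|,\dots,|z_p|$ and are nondecreasing in each argument. Since $|Z+\mu|$ increases stochastically with $|\mu|$, their Type II error over $\Xi(s,a)$ is largest at
\[
\theta^*=(\underbrace{a,\dots,a}_{s},0,\dots,0).
\]
We therefore evaluate it only at $\theta^*$. The count, scan and maximum statistics that we use also appear in \cite{MS}, with essentially the same thresholds $t$.

\subsection{Outline}
Section 2 states the theorems, Section 3 compares them with \cite{MS}, and Section 4 describes their limits. The proofs occupy Sections 5 and 6.

\section{Main Results}
Every theorem assumes (A) or (B). The numbering is that of \cite{MS}.

\subsection{Below Boundary Problem}

\begin{theorem}\label{thm:1}
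Let $\alpha\le\frac12$ and $nA^2=p^{\alpha-1/2-\delta}$ with $\delta>0$. Then $1-\Risk(s,A)\asymp p^{-\delta}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\alpha>\frac12$ and $nA^2=2r\log p$ with $0<r<\rho^*(\alpha)$. Then
\[
\lim_{p\to\infty}\frac{\log(1-\Risk(s,A))}{\log p}=\kappa:=\begin{cases}r-\alpha+\frac12,&4r\le1,\\ 1-\alpha-(1-\sqrt r)^2,&4r>1.\end{cases}
\]
\end{theorem}

Both theorems follow by choosing thresholds in the same two inequalities, Lemmas \ref{lem:trunc} and \ref{lem:count}.

\subsection{Above Boundary Problem}

\begin{theorem}\label{thm:3}
Let $\alpha\le\frac12$ and $nA^2=p^{\alpha-1/2+\delta}$ with $0<\delta<\frac12$.
\begin{itemize}
\item[(i)] If $\alpha+\delta\le\frac12$, then
\[
\lim_{p\to\infty}\frac{\log\Risk(s,A)}{p^{2\delta}}=\begin{cases}-1/16,&\alpha+\delta<\frac12,\\ -(\cosh1-1)/8,&\alpha+\delta=\frac12.\end{cases}
\]
\item[(ii)] If $\alpha+\delta>\frac12$, then
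\[
\lim_{p\to\infty}\frac{\log\Risk(s,A)}{p^{1/2+\delta}}=-\frac18.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:4}
Let $\alpha>\frac12$ and $nA^2=2r\log p$ with $r>\alpha$. Then
\[
\lim_{p\to\infty}\frac{\log\Risk(s,A)}{s\log p}=-\frac{(r-\alpha)^2}{4r}.
\]
\end{theorem}

Theorem \ref{thm:3}(i) comes from a Taylor expansion of the Bhattacharyya affinity. Theorems \ref{thm:3}(ii) and \ref{thm:4} are two cases of one non-asymptotic estimate, Lemma \ref{lem:scan}.

The proofs of Theorems \ref{thm:2} and \ref{thm:4} use only $s=p^{1-\alpha+o(1)}$ and allow $\alpha=1$, so they include sub-polynomial sparsity. The last theorem treats the boundary itself.

\begin{theorem}\label{thm:5}
Let $s$ be bounded and $nA^2=2\log p$. Under (A), assume also that $n\gg p\log p$. Then $\Risk(s,A)-2^{-s}\to0$.
\end{theorem}

For the sequence model this is in \cite[Theorem 8.1]{IS}. Here the lower bound is one more application of Lemma \ref{lem:trunc}.

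\section{Comparisons with Mukherjee and Sen}
The table lists the conditions under which \cite{MS} obtains each limit. Sample size conditions refer to sub-Gaussian designs. In every row they imply ours.

\begin{center}
\begin{tabular}{lll}
\toprule
Theorem&Conditions in \cite{MS}&Conditions here\\
\midrule
\ref{thm:1}&$n\gg p^{1+2\delta}$, $\delta<\frac12$&$n\gg p$\\
\ref{thm:2}, $4r\le1$&$n\gg p^{13/6}\log p$&$n\gg p$\\
\ref{thm:2}, $4r>1$&$n\gg p^{2}\log p$&$n\gg p$\\
\ref{thm:3}(i)&$n\gg p^{7/5}\log p$, $\delta<\frac1{10}$, $\alpha+2\delta<\frac12$&$n\gg p$, $\alpha+\delta\le\frac12$\\
\ref{thm:3}(ii), \ref{thm:4}&$n\gg p^2$&$n\gg p$\\
\ref{thm:5}&$n\gg p(\log p)^2$&$n\gg p\log p$\\
\bottomrule
\end{tabular}
\end{center}

The two one-sided bounds in Theorem 2.1 of \cite{MS} are also stated separately there, and both follow from our Theorem \ref{thm:1}. Theorem \ref{thm:3}(i) fills the dense gap described in Section 4 of \cite{MS}, where an unpublished solution for positive signals and orthogonal designs is reported. It also shows that the restriction $\delta<\frac16$ anticipated there is not needed on the logarithmic scale.

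\section{Discussions}
\begin{enumerate}
\item \textbf{The remaining window.} The range $\alpha>\frac12$, $\rho^*(\alpha)<r\le\alpha$ is not covered in \cite{MS}, and we do not treat it. Lemma \ref{lem:design} reduces it to the sequence model.
\item \textbf{Smaller samples.} Our reduction needs all singular values of $\X/\sqrt n$ to be close to $1$. It does not give sharp exponents for random designs with $n\asymp p$ or $n<p$.
\item \textbf{Particular tests.} Our subject is the minimax risk. We do not revisit the supplementary results of \cite{MS} on the suboptimality of the ideal Higher Criticism and Max tests.
\end{enumerate}

\section{Technical Lemmas}

\subsection{Removing the design}
We quote \cite[Theorem 5.39]{V}. If the rows of $\X$ are independent, isotropic and sub-Gaussian with norm at most $K$, then for every $u\ge0$, with probability at least $1-2e^{-cu^2}$, all $p$ singular values of $\X$ lie within $C\sqrt p+u$ of $\sqrt n$. The constants $c,C>0$ depend only on $K$.

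Take $u=\sqrt{p/c}$. Under (A) we obtain $\eta=O(\sqrt{p/n})$ such that, with $\gamma_\pm=(1\pm\eta)\sqrt n$, the event
\[
\mathcal G=\{\gamma_-^2I_p\preceq\X^T\X\preceq\gamma_+^2I_p\}
\]
has probability at least $1-2e^{-p}$. We take $p$ large enough that $\eta<1$. Under (B) the same holds with $\eta=0$.

\begin{lemma}\label{lem:design}
$R(\gamma_+A)-2e^{-p}\le\Risk(s,A)\le R(\gamma_-A)+2e^{-p}$.
\end{lemma}

\begin{proof}
Tests take values in $[0,1]$, so they may use auxiliary randomness. Suppose first that we observe $(\y,\X)$. On $\mathcal G$, form
\[
\z=\gamma_-(\X^T\X)^{-1}\X^T\y+\xi,\qquad \xi\sim\N\big(0,\,I_p-\gamma_-^2(\X^T\X)^{-1}\big),
\]
with $\xi$ independent of $\y$ given $\X$. The covariance is nonnegative definite on $\mathcal G$, and $\z\sim\N(\gamma_-\beta,I_p)$ given $\X$. Apply any sequence model test to $\z$, and accept $H_0$ off $\mathcal G$. This proves the right inequality.

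Conversely, suppose that we observe $\z\sim\N(\gamma_+\beta,I_p)$. Draw $\X$ independently from its law conditioned on $\mathcal G$, and form
\[
\y=\gamma_+^{-1}\X\z+\xi,\qquad \xi\sim\N\big(0,\,I_n-\gamma_+^{-2}\X\X^T\big),
\]
with $\xi$ independent of $\z$ given $\X$. Again the covariance is nonnegative definite, and $\y\sim\N(\X\beta,I_n)$ given $\X$. Any regression test thus yields a sequence model test whose errors are the original errors conditioned on $\mathcal G$. Hence $\P(\mathcal G)R(\gamma_+A)\le\Risk(s,A)$, which gives the left inequality.
\end{proof}

\subsection{Bounds in the sequence model}
Fix disjoint blocks $B_1,\dots,B_s\subset\{1,\dots,p\}$ of size $m$. Independently in each block, choose a uniform coordinate and give it the value $\pm a$ with a uniform sign. Set all other coordinates to zero. This prior is supported on $\Xi(s,a)$, and its likelihood ratio is
\[
L=\prod_{b=1}^sL_b,\qquad L_b=\frac1m\sum_{j\in B_b}\ell(z_j).
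\]
The $L_b$ are i.i.d.\ under $\P_0$. Every test has risk at least $\E_0[T+(1-T)L]$, so
\begin{equation}\label{eq:bayes}
R(a)\ge\E_0\min(1,L).
\end{equation}

\begin{lemma}\label{lem:trunc}
For $t\in(0,\infty]$ let $v_t=\Var\big(\ell(Z)\one(|Z|\le t)\big)$. Then
\[
R(a)\ge(1-q_1)^s-\sqrt{e^{sv_t/m}-1}.
\]
Moreover, $v_t\le e^{t^2/2-(t-a)^2}$ if $t\le2a$.
\end{lemma}

\begin{proof}
Define $\tilde L\le L$ by replacing each $\ell(z_j)$ with $\ell(z_j)\one(|z_j|\le t)$. By \eqref{eq:ell}, its $s$ independent factors have mean $1-q_1$ and variance $v_t/m$. So $\mu:=\E_0\tilde L=(1-q_1)^s\le1$, and
\[
\Var_0\tilde L=\big((1-q_1)^2+v_t/m\big)^s-(1-q_1)^{2s}\le(1+v_t/m)^s-1\le e^{sv_t/m}-1.
\]
Now use $\min(1,L)\ge\mu-|\tilde L-\mu|$ in \eqref{eq:bayes} and apply Cauchy--Schwarz. Finally, $\ell(x)\le e^{a|x|-a^2/2}$, so for $t\le2a$,
\[
v_t\le2\int_{-\infty}^te^{2ax-a^2}\phi(x)\,dx=2e^{a^2}\bar\Phi(2a-t)\le e^{a^2-(2a-t)^2/2}=e^{t^2/2-(t-a)^2}.\qedhere
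\]
\end{proof}

\begin{lemma}\label{lem:count}
For $t>0$ let $D=s(q_1-q_0)$ and $W=1+D+\sqrt{pq_0}$. Then $1-R(a)\ge D/(20W)$.
\end{lemma}

\begin{proof}
Use the test $\psi(N)$, where $N=\#\{j:|z_j|>t\}$ and
\[
\psi(x)=\min\Big\{1,\ \max\Big\{0,\ \frac12+\frac{x-pq_0}{10W}\Big\}\Big\}.
\]
Move from $0$ to $\theta^*$ by raising one mean at a time. Each of the $s$ steps increases $\E\psi(N)$ by
\[
(q_1-q_0)\,\E[\psi(N'+1)-\psi(N')],
\]
where $N'$ counts the exceedances among the other $p-1$ coordinates. This is a sum of independent Bernoulli variables with mean in $[pq_0-1,\,pq_0+D]$, and its variance is at most its mean. Therefore
\[
\E|N'-pq_0|\le1+D+\sqrt{pq_0+D}\le2W.
\]
By Markov's inequality, $|N'-pq_0|\le4W$ with probability at least $\frac12$. In that case $\psi(N'+1)-\psi(N')=1/(10W)$, because $W\ge1$. The difference is always nonnegative. Summing over the steps gives $\E_{\theta^*}\psi(N)-\E_0\psi(N)\ge D/(20W)$.
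\end{proof}

\begin{lemma}\label{lem:scan}
If $a^2>2\log m$, then
\[
\Big|\frac{\log R(a)}{s}+\frac{(a^2-2\log m)^2}{8a^2}\Big|\le\log\big(12(1+a)\big).
\]
\end{lemma}

\begin{proof}
Put $t=a/2+(\log m)/a$ and $d=a-t>0$. Then
\[
\frac{d^2}2=\frac{(a^2-2\log m)^2}{8a^2},\qquad me^{-t^2/2}=e^{-d^2/2},\qquad \ell(t)\ge\frac m2.
\]

Reject when $\sum_{j\in S}|z_j|>st$ for some $S$ of size $s$. Under $\P_0$ this requires one of $2^s\binom ps\le(4em)^s$ signed sums, each with law $\N(0,s)$, to exceed $st$. Under $\P_{\theta^*}$ acceptance requires $z_1+\dots+z_s\le st$. Hence
\[
R(a)\le(4em)^se^{-st^2/2}+e^{-sd^2/2}\le\big(12e^{-d^2/2}\big)^s.
\]

Conversely, $L_b\ge\frac12$ as soon as some $z_j$ in $B_b$ exceeds $t$. Since $m\bar\Phi(t)\le1$, this has null probability at least $1-e^{-m\bar\Phi(t)}\ge m\bar\Phi(t)/2$. If it happens in every block, then $\min(1,L)\ge2^{-s}$. By \eqref{eq:bayes}, \eqref{eq:mills} and $t\le a$,
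\[
R(a)\ge\Big(\frac{m\bar\Phi(t)}4\Big)^s\ge\Big(\frac{e^{-d^2/2}}{12(1+a)}\Big)^s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $Y>0$ have mean $1$ and variance $\sigma^2$, and suppose that $\E(Y-1)^4\le M\sigma^4$. Then, with constants depending only on $M$,
\[
\E\sqrt Y=1-\frac{\sigma^2}8+O(\sigma^3),\qquad \E[\sqrt Y\log Y]=O(\sigma^3),\qquad \E[\sqrt Y\log^2Y]=O(\sigma^2).
\]
\end{lemma}

\begin{proof}
Uniformly over $y=1+u>0$,
\[
\sqrt y=1+\frac u2-\frac{u^2}8+O(|u|^3),\qquad \sqrt y\log y=u+O(|u|^3),\qquad \sqrt y\log^2y=O(u^2).
\]
For $|u|\le\frac12$ this is Taylor's theorem, and for $|u|>\frac12$ every left side is $O(|u|)$. Take expectations, noting that $\E|Y-1|^3\le\sqrt M\sigma^3$ by Cauchy--Schwarz.
\end{proof}

\section{Proofs}
All the rates claimed for $\Risk$ or $1-\Risk$ are of the form $e^{-o(p)}$, so the terms $2e^{-p}$ in Lemma \ref{lem:design} are negligible. Also $\gamma_\pm A\sim\sqrt nA$. It therefore suffices to prove Theorems \ref{thm:1}--\ref{thm:4} for $R(a)$, where $a$ is any sequence with $a\sim\sqrt nA$. In Theorem \ref{thm:5} we have $\eta\sqrt{\log p}\to0$, so it suffices to treat $a=\sqrt{2\log p}+o(1)$.

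Throughout, $m\sim p/s\to\infty$. The words upper and lower bound refer to $R(a)$.

\subsection{Proof of Theorem \ref{thm:1}}
Here $a\to0$ and $sa^2\sim p^{1/2-\delta}$.

\textbf{Proof of Upper Bound:} Take $t=1$ in Lemma \ref{lem:count}. Then
\[
q_1-q_0=\bar\Phi(1-a)+\bar\Phi(1+a)-2\bar\Phi(1)\sim\phi(1)a^2.
\]
So $D\asymp p^{1/2-\delta}$ and $W\asymp\sqrt p$, which gives $1-R(a)\gtrsim p^{-\delta}$.

\textbf{Proof of Lower Bound:} Take $t=\infty$ in Lemma \ref{lem:trunc}. Then $q_1=0$, and $sv_\infty/m\sim s^2a^4/(2p)\sim p^{-2\delta}/2$ by \eqref{eq:ell}. So $1-R(a)\lesssim p^{-\delta}$.\qed

\subsection{Proof of Theorem \ref{thm:2}}
Here $a^2\sim2r\log p$ and $r<1$. The condition $r<\rho^*(\alpha)$ gives $\kappa<0$. Indeed, if $4r\le1$, then either $\alpha\le\frac34$ and $r<\rho^*(\alpha)=\alpha-\frac12$, or $\alpha>\frac34$ and $r\le\frac14<\alpha-\frac12$. If $4r>1$, then $\alpha>\frac34$ and $\sqrt r<1-\sqrt{1-\alpha}$.

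\textbf{Proof of Upper Bound:} Let $c=\min(4r,1)>r$, and take $t=\sqrt{2c\log p}$ in Lemma \ref{lem:count}. By \eqref{eq:mills},
\[
q_0=p^{-c+o(1)},\qquad q_1=p^{-(\sqrt c-\sqrt r)^2+o(1)}\gg q_0.
\]
Consequently
\[
\frac{D}{1+\sqrt{pq_0}}=p^{1-\alpha-(\sqrt c-\sqrt r)^2-(1-c)/2+o(1)}=p^{\kappa+o(1)}.
\]
This tends to zero, so $W\sim1+\sqrt{pq_0}$ and $1-R(a)\ge p^{\kappa+o(1)}$.

\textbf{Proof of Lower Bound:} Lemma \ref{lem:trunc} gives
\[
1-R(a)\le sq_1+\sqrt{e^{sv_t/m}-1},\qquad\text{with } s/m=p^{1-2\alpha+o(1)}.
\]
If $4r\le1$, take $t=\infty$. Then $q_1=0$ and $v_\infty\le e^{a^2}=p^{2r+o(1)}$. If $4r>1$, take $t=\sqrt{2\log p}$, which is eventually at most $2a$. Then $sq_1=p^{\kappa+o(1)}$ and $v_t\le p^{1-2(1-\sqrt r)^2+o(1)}$. In both cases $sv_t/m\le p^{2\kappa+o(1)}\to0$, and hence $1-R(a)\le p^{\kappa+o(1)}$.\qed

\subsection{Proof of Theorem \ref{thm:3}(i)}
Put $v=\cosh(a^2)-1$ and $\lambda=s^2v/p$. If $\alpha+\delta<\frac12$, then $a\to0$ and $\lambda\sim p^{2\delta}/2$. If $\alpha+\delta=\frac12$, then $a\to1$ and $\lambda\sim(\cosh1-1)p^{2\delta}$. In both cases $\lambda\to\infty$, and we must show that $\log R(a)\sim-\lambda/8$.

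Eventually $a\le2$, and then
\[
-\frac{a^2}2\le\ell(x)-1\le\cosh(ax)-1\le\frac{a^2}4\cosh(2x).
\]
Since $v\ge a^4/2$, it follows that
\begin{equation}\label{eq:fourth}
\E(\ell(Z)-1)^4=O(v^2).
\end{equation}

\textbf{Proof of Upper Bound:} Let $w=s/p$, $g=\sqrt{1-w+w\ell}$ and $h=\E g(Z)$. Reject when $\prod_{j=1}^pg(z_j)>1$. By Markov's inequality the Type I error is at most $h^p$. By Markov's inequality, the weighted AM--GM inequality and \eqref{eq:ell}, the Type II error is at most
\[
\Big(\E\frac1{g(Z)}\Big)^{p-s}\Big(\E\frac1{g(Z+a)}\Big)^s\le\Big(\E\,\frac{1-w+w\ell(Z)}{g(Z)}\Big)^p=h^p.
\]
By \eqref{eq:fourth}, Lemma \ref{lem:taylor} applies to $Y=g(Z)^2$, whose variance is $w^2v\to0$. Thus
\[
\log R(a)\le\log2+p\log h=-(1+o(1))\,pw^2v/8=-(1+o(1))\lambda/8.
\]

\textbf{Proof of Lower Bound:} Under $\P_0$, the variable $L_1$ has mean $1$ and variance $\sigma^2=v/m\to0$, and $s\sigma^2\sim\lambda$. By \eqref{eq:fourth},
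\[
\E_0(L_1-1)^4\le3\sigma^4+m^{-3}\E(\ell(Z)-1)^4=O(\sigma^4),
\]
so Lemma \ref{lem:taylor} applies to $Y=L_1$. In particular, $h_1:=\E_0\sqrt{L_1}=1-(1+o(1))\sigma^2/8$.

Define the probability measure $dQ=h_1^{-s}\sqrt L\,d\P_0$. Under $Q$ the variables $\log L_b$ are still i.i.d. By the same lemma, they have mean $O(\sigma^3)$ and second moment $O(\sigma^2)$. Therefore
\[
\E_Q|\log L|=O(s\sigma^3+\sqrt s\,\sigma)=o(\lambda).
\]
Since $\min(1,L)=\sqrt L\,e^{-|\log L|/2}$, the bound \eqref{eq:bayes} and Jensen's inequality give
\[
\log R(a)\ge s\log h_1+\log\E_Qe^{-|\log L|/2}\ge s\log h_1-\tfrac12\E_Q|\log L|=-(1+o(1))\lambda/8.
\]
This matches the upper bound.\qed

\subsection{Proof of Theorems \ref{thm:3}(ii) and \ref{thm:4}}
Apply Lemma \ref{lem:scan}, with $\log m\sim\alpha\log p$. In Theorem \ref{thm:3}(ii), $a^2$ grows as a positive power of $p$, so
\[
\log R(a)\sim-sa^2/8\sim-p^{1/2+\delta}/8.
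\]
In Theorem \ref{thm:4}, $a^2\sim2r\log p$ with $r>\alpha$, so
\[
\frac{(a^2-2\log m)^2}{8a^2}\sim\frac{(r-\alpha)^2}{4r}\log p,
\]
while the error term in the lemma is $O(\log\log p)$.\qed

\subsection{Proof of Theorem \ref{thm:5}}
Here $a=\sqrt{2\log p}+o(1)$ and $s$ is bounded.

\textbf{Proof of Upper Bound:} Reject when $\max_j|z_j|>\sqrt{2\log p}$. The Type I error is at most $2p\bar\Phi(\sqrt{2\log p})\to0$. The Type II error is at most $\Phi(\sqrt{2\log p}-a)^s=2^{-s}+o(1)$.

\textbf{Proof of Lower Bound:} Take $t=\sqrt{2\log(p/\log p)}=a+o(1)$ in Lemma \ref{lem:trunc}. Then $q_1\to\frac12$, and $v_t\le e^{t^2/2}=p/\log p$, so $sv_t/m\to0$. Hence $R(a)\ge2^{-s}-o(1)$.\qed

\end{document}
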